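\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\lin}{\lambda_{in}}
\newcommand{\lout}{\lambda_{out}}
\newcommand{\e}{\epsilon}
\begin{document}

\title{A Sharp Percolation Transition in the Resilient Regime\\ of Directed Scale-Free Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Directed scale-free networks with correlated {\it in} and {\it out} degrees are known to be resilient to random dilution when $(\lin-2)(\lout-2)<1$. We prove that if multiple links are forbidden and $\lin\neq\lout$, this regime contains a sharp transition. For $N$ nodes it occurs at a fraction $q_c\propto N^{-[1-(\lin-2)(\lout-2)]/(\lin+\lout-2)}$ of retained links, with a prefactor that we obtain in closed form. Above $q_c$ the IN, OUT and strongly connected components scale as three different powers of $N$. We calculate their critical exponents exactly and find four new regimes for each ordering of $\lin$ and $\lout$. None of them is of mean field type, and an order parameter exponent can be smaller than one. Below $q_c$ the probability that no directed cycle survives is an explicit infinite product.
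\end{abstract}
\maketitle

The links of many large networks, among them the WWW and metabolic and citation networks, can be traversed in one direction only. The numbers $j$ and $k$ of incoming and outgoing links of a node typically follow power laws, with exponents $\lin$ and $\lout$ that need not be equal~\cite{review,broder}. The damage such a network can tolerate is measured by three sets. The giant strongly connected component (GSCC) is the largest set of mutually accessible nodes. The IN component contains the nodes with a path to the GSCC, and the OUT component those with a path from it.

In an infinite random network these sets appear together when the retained fraction $q$ of nodes or links exceeds $\av{k}/\av{jk}$~\cite{newman,dms,schwartz}. Schwartz {\it et al.}~\cite{schwartz} studied scale-free networks in which a finite fraction of the nodes have fully correlated degrees. Besides a mean field and an anomalous regime they found a resilient one, with interior
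\begin{equation}
\label{resilient}
(\lin-2)(\lout-2)<1\;,
\end{equation}
where $\av{jk}$ diverges and the threshold is zero. The exponents measured for the WWW, about $2.1$ and $2.7$~\cite{broder}, lie well inside it. The theory has since been extended to correlations between neighbors~\cite{boguna}, made rigorous~\cite{cooper,cai,bgj,cao}, continued into the critical window~\cite{gs}, and carried over to hypergraphs and extended-range percolation~\cite{bianconi}. The analytical results of these works either require a finite $\av{jk}$ or let the number of nodes $N$ diverge at fixed $q$. They do not say where a finite resilient network breaks down, or how.

Inserting the finite-size value of $\av{jk}$ does not answer this question, because that value counts many parallel links between the hubs. Forbidding such links changes the structure of the network~\cite{hoorn}. For undirected networks with degree exponent $2<\lambda<3$, the closest earlier work is that of Bhamidi, Dhara and van der Hofstad~\cite{bdh}. They proved that without multiple links a ``tiny giant'' of order $\sqrt N$ nodes appears abruptly at $q\propto N^{-(3-\lambda)/2}$, far above the critical scale for multigraphs~\cite{dhl}, and they left the behavior close to this threshold open. Preferential attachment kernels behave differently again~\cite{ms}. Here we solve the directed problem with unequal exponents, obtaining the threshold, the sizes of all three components and their critical exponents. From~\cite{bdh} we take the idea of locating the transition in a core of hubs and then attaching the remaining nodes to it. The new ingredient is that a path between hubs is an autoregressive process, which is stable precisely because the two exponents differ.

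We model the correlations as in~\cite{schwartz}, but for expected degrees. Let $2<\lin<\lout$ satisfy Eq.~(\ref{resilient}); for $\lin>\lout$ one reverses all links, which exchanges IN and OUT. Put
\begin{equation}
a=\frac1{\lin-1}\;,\qquad b=\frac1{\lout-1}\;,\qquad c=a+b-1\;,\qquad \gamma=\frac1{a+b}\;.
\end{equation}
Then $b<a<1$, Eq.~(\ref{resilient}) reads $c>0$, and $\frac12<\gamma<1$. Fix $\av{k}>0$ and $0<A\le1$. The {\it correlated} nodes $u=1,\dots,AN$ receive the weights
\begin{equation}
\label{weights}
j_u=\av{k}(1-a)(AN/u)^a\;,\qquad k_u=\av{k}(1-b)(AN/u)^b\;,
\end{equation}
where integer parts are ignored. Each of the other nodes draws $j_u$ and $k_u$ independently from the same two power laws. We condition on these weights and use only three consequences of the law of large numbers: the sums of all $j_u$ and of all $k_u$ are $\av{k}N+o(N)$; weights above any diverging bound contribute $o(N)$ to these sums; and the sum of $j_uk_u$ over uncorrelated nodes is $O(N)$.

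For $u\neq v$, a single link $u\to v$ is present independently with probability $f(k_uj_v/\av{k}N)$. The function $f$ is concave and nondecreasing, with $f(0)=0$, $f'(0)=1$ and $f\le1$, so that
\begin{equation}
f(1)\min(z,1)\le f(z)\le\min(z,1)\;.
\end{equation}
This covers the three standard choices $\min(z,1)$, $1-e^{-z}$ and $z/(1+z)$~\cite{models}. Each link is then retained with probability $q$.

The natural unit of rank is the rank $M$ at which the argument of $f$ for two equal hubs is one,
\begin{equation}
\label{M}
M=A\left[\av{k}(1-a)(1-b)N^{c}\right]^{\gamma}\propto N^{1-\gamma}\;.
\end{equation}
The weights~(\ref{weights}) at $u=M$ are denoted by $j_*\propto N^{a\gamma}$ and $k_*\propto N^{b\gamma}$, and satisfy $j_*k_*=\av{k}N$. Write $k_u=k_*x_u^{-b}$ and $j_u=j_*y_u^{-a}$, so that $x_u=y_u=u/M$ for correlated nodes. After dilution the link $u\to v$ has probability
\begin{equation}
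Q_{uv}=qK(x_u,y_v)\;,\qquad K(x,y)=f(x^{-b}y^{-a})\;.
\end{equation}
We set $q=t/M$ and let $N\to\infty$ at fixed $t$. The sign $\simeq$ means that a ratio tends to one in probability, and $\asymp$ that it stays between positive constants. Constants, whose values may change, are denoted by $C$. Integrals without limits run over $(0,\infty)$.

Our first result is that the threshold is
\begin{equation}
\label{threshold}
q_c=\frac{t_c}{M}\;,\qquad t_c=\frac aJ\;,\qquad J=\int f(z)\,z^{-1-\gamma}dz\;.
\end{equation}
For the three choices of $f$ one has $J=1/[\gamma(1-\gamma)]$, $\Gamma(1-\gamma)/\gamma$ and $\pi/\sin\pi\gamma$. Thus $q_c\propto N^{-c\gamma}$, which exceeds $\av{k}/\av{jk}\propto N^{-c}$ by a power of $N$. For $t\le t_c$ all strong components have size $o(M)$ in probability, and for $t<t_c$ the mean number of nodes on directed cycles is bounded. For $t>t_c$ exactly one strong component is of order $M$, all the others are $o(M)$, and
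\begin{equation}
\label{sizes}
|{\rm GSCC}|\simeq M\,S(t)\;,\qquad |{\rm IN}|\simeq j_*F_+(t)\;,\qquad |{\rm OUT}|\simeq k_*F_-(t)\;.
\end{equation}
To specify the amplitudes, let $Tg(x)=\int K(x,y)g(y)dy$, let $T^\dagger$ be its transpose, and consider
\begin{gather}
\label{self}
\rho_\pm=1-e^{-w_\pm}\;,\qquad w_+=tT\rho_+\;,\qquad w_-=tT^\dagger\rho_-\;,\\
\label{amplitudes}
F_+=t\int y^{-a}\rho_+\,dy\;,\qquad F_-=t\int x^{-b}\rho_-\,dx\;,\qquad S=\int\rho_+\rho_-\,dx\;.
\end{gather}
Since $T1=\infty$, Eq.~(\ref{self}) always has the spurious solution $\rho_\pm=1$. We call a function $0\le\rho_\pm\le1$ {\it admissible} if its $F_\pm$ is finite. The functions to be used in Eq.~(\ref{amplitudes}) are the unique nonzero admissible solutions.

Our second result concerns the limit $\e=t/t_c-1\downarrow0$, taken after $N\to\infty$. It involves the two parameters
\begin{equation}
r=\frac ba=\frac{\lin-1}{\lout-1}\;,\qquad
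\omega=\frac{1-a}{b\gamma}=\frac{(\lin-2)(\lin+\lout-2)}{(\lin-1)^2}\;.
\end{equation}
As $1-\omega=ac/b$, they map our half of the resilient regime onto the square $0<r,\omega<1$. We will show that $F_+\asymp\e^{\beta_{in}}$, $F_-\asymp\e^{\beta_{out}}$ and $S\asymp\e^{\beta_{GSCC}}$, with
\begin{equation}
\label{betas}
\beta_{in}=\omega\max\Big(1,\frac r{1-\omega}\Big)\;,\qquad
\beta_{out}=\max\Big(1,\frac\omega{1-\omega}\Big)\;,\qquad
\beta_{GSCC}=\frac{\beta_{in}}{\omega}+\beta_{out}\;.
\end{equation}
On the lines $\omega=1-r$ and $\omega=\frac12$ there are logarithmic corrections, also derived below.

We begin with the linear problem. Powers are the natural test functions for kernels with a scaling symmetry, as in~\cite{dk}. Let $s=b\gamma$ and $\phi(x)=x^{-s}$, and note that $x^sy^{1-s}=(x^by^a)^\gamma$. Substituting $z=x^{-b}y^{-a}$ gives
\begin{equation}
\label{eigen}
T\phi=\frac Ja\,\phi=\frac{\phi}{t_c}\;.
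\end{equation}
Hence $P(x,y)=t_cK(x,y)\phi(y)/\phi(x)$ is the transition density of a Markov chain. The same substitution shows that a step of this chain is
\begin{equation}
\label{AR}
\ln y=-r\ln x-a^{-1}\ln Z\;,
\end{equation}
where $Z$ has density $f(z)z^{-1-\gamma}/J$, whatever the value of $x$. Because $r<1$ there is a stationary density $\Pi$, that of the variable $X$ given by $\ln X=-a^{-1}\sum_{i\ge0}(-r)^i\ln Z_i$ with independent $Z_i$. We write $\Pi[h]=\int\Pi h\,dx$.

Two properties of the chain will be needed. First, the density of $\ln Z$ has an integrable derivative, since $0\le zf'(z)\le f(z)$. A shift by $d$ therefore changes it by at most $C|d|$ in total variation. Starting from $x$ instead of $X$ shifts the logarithm of the position after $\ell$ steps by $(-r)^\ell(\ln x-\ln X)$, so
\begin{equation}
\label{mixing}
\big|P^\ell h(x)-\Pi[h]\big|\le Cr^\ell(1+|\ln x|)\sup|h|\;.
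\end{equation}
Second, the moments $\av{Z^m}$ are finite for $|m|<1-\gamma$, and $\ln\av{Z^m}=O(m)$ near $m=0$. The function $\phi^c=x^{-(b-s)}$ involves only the moments with $m=(-r)^ir(1-\gamma)$. Their product converges, whence
\begin{equation}
\label{moments}
\Pi[\phi^c]<\infty\;,\qquad P^i\phi^c(x)\le C\phi(x)^{cr}\quad(x\le1,\ i\ge1)\;.
\end{equation}

Stationarity means that $\psi=\Pi/\phi$ is a left eigenfunction, $\psi=t_cT^\dagger\psi$, with $\int\phi\psi=1$. Its shape follows from an estimate that also applies to $w_-$. Suppose that $w=tT^\dagger g$, where either $g=w$ or $g=1-e^{-w}$. Suppose also that $t_c\le t\le2t_c$ and that $F=t\int x^{-b}g\,dx$ is positive and at most a given constant. Then
\begin{equation}
\label{profile}
w(y)\asymp F\min(y^{-p},y^{-a})\;,\qquad p=\frac{a(1-a)}b=(1-s)\omega\;.
\end{equation}
Indeed, $K\le x^{-b}y^{-a}$ gives $g\le w\le Fy^{-a}$. By scaling, $T^\dagger$ maps $x^{-a}$ to $Cy^{-p}$, so also $g\le w\le CFy^{-p}$. Now $b+p<1$, this being equivalent to $(a-b)c>0$. Hence there is a fixed $x_1>0$ such that $x>x_1$ contributes at least half of $F$. For $x>x_1$ and $y\ge1$ we have $K\asymp x^{-b}y^{-a}$, so $w$ and $g$ are at least $Fy^{-a}/C$ for $y\ge1$. For $y\le1$, inserting this bound on the range $y^{-a/b}<x<2y^{-a/b}$, where $K\asymp1$, gives $w\ge Fy^{-p}/C$. This proves Eq.~(\ref{profile}). It applies to $\psi$ because $\int x^{-b}\psi=\Pi[\phi^c]$ is finite. In particular,
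\begin{equation}
\label{tail}
\Pi(x)\asymp x^{\kappa-1}\quad(x\le1)\;,\qquad \kappa=1-s-p=(1-s)(1-\omega)\;.
\end{equation}

We now turn to the nonlinear equations~(\ref{self}). Any admissible function with $\rho_+\le1-e^{-tT\rho_+}$ is at most $\min(1,F_+x^{-b})$. Inserting this in Eq.~(\ref{amplitudes}) gives $F_+\le CtF_+^{(1-a)/b}$, where $(1-a)/b=1-c/b$. Treating $\rho_-$ alike, we find
\begin{equation}
\label{apriori}
\rho_+\le\min(1,F_+x^{-b})\;,\quad F_+\le Ct^{b/c}\;;\qquad
\rho_-\le\min(1,F_-x^{-a})\;,\quad F_-\le Ct^{a/c}\;.
\end{equation}
For admissible solutions we may therefore project on the eigenfunctions, obtaining
\begin{equation}
\label{balance}
\e\int\psi\rho_+=\int\psi\,(w_+-\rho_+)\;,\qquad \e\int\phi\rho_-=\int\phi\,(w_--\rho_-)\;.
\end{equation}
Here $w-\rho=w-1+e^{-w}\asymp w\min(1,w)$. The right-hand sides are positive for nonzero solutions, so for $t\le t_c$ the only admissible solution is zero.

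For $t>t_c$ we construct a solution by truncation. Let $K_n$ be $K$ with both arguments rounded up to multiples of $2^{-n}$ on $(0,n]^2$, and zero elsewhere, and let $T_n$ be the corresponding operator. Then $K_n\uparrow K$. If $\chi$ is the indicator of $[1,2]$, Eq.~(\ref{mixing}) shows that $(t_cT)^\ell\chi=\phi P^\ell(\chi/\phi)$ has a positive limit at $x=2$. Thus $(tT_n)^\ell\chi(2)>1$ for some $\ell$ and all large $n$. Since $(tT_n)^\ell\chi$ is nonincreasing, $tT_n$ and its transpose have spectral radius above one. The Poisson branching processes with these mean kernels have finitely many types, so their survival probabilities $\rho_\pm^{(n)}$ are positive on $(0,n]$. They increase with $n$ and with $t$ and obey the bounds~(\ref{apriori}). They therefore converge to nonzero admissible solutions $\rho_\pm$, nonincreasing in $x$ and nondecreasing in $t$.

Uniqueness follows from the classical concavity argument~\cite{kras}. Two nonzero admissible solutions $\rho,\rho'$ of the first equation are both $\asymp\min(1,x^{-b})$, so $\alpha=\inf\rho/\rho'$ is positive. Suppose that $\alpha<1$. Then $\rho\ge1-(1-\rho')^\alpha$. This exceeds $\alpha\rho'$ everywhere, and by a fixed factor on $x\le1$, where $\rho'$ is bounded away from zero. On $x\ge1$ it follows that $T(\rho-\alpha\rho')\ge x^{-b}/C\ge T\rho'/C$. Hence $T\rho\ge\alpha'T\rho'$ there for some $\alpha'\in(\alpha,1)$, and $\rho\ge\alpha'\rho'$ by concavity. This contradicts the definition of $\alpha$. Exchanging the two solutions gives $\rho=\rho'$. The same proof applies to $\rho_-$.

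Next we show that these functions describe the finite network, by proving Eq.~(\ref{sizes}) from below and from above. Let $B_R$ be the core formed by the correlated nodes with $u\le RM$. We shall use repeatedly that, for nonincreasing $g\ge0$,
\begin{equation}
\label{sums}
q\sum_{v\ {\rm corr}}g(v/M)\le t\int g\,dy\;,\qquad
\sum_{v\ {\rm uncorr}}x_v^{-b}y_v^{-a}=O(1)\;,\qquad
\sum_u x_u^{-b}\simeq j_*\;.
\end{equation}
The last two relations restate the properties of the weights, as $j_*k_*=\av{k}N$.

For the lower bounds take $t>t_c$. The diluted network contains a graph $D_n$ on $B_n$ with link probabilities $qK_n$. We use Theorem~1 of Bloznelis, G\"otze and Jaworski~\cite{bgj}. It concerns a directed graph on $L$ nodes of finitely many types, with limiting proportions $q_i>0$ and independent links of probability $p_{ij}/L$, the matrix $(p_{ij})$ being irreducible. It states that the largest strong component has $L\sum_iq_i\rho_+(i)\rho_-(i)+o(L)$ nodes in probability. Here $\rho_+$ and $\rho_-$ are the survival probabilities of the Poisson branching processes with means $p_{ij}q_j$ and $p_{ji}q_j$. Thus $D_n$ has a strong component $G_n$ with
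\begin{equation}
\label{Gn}
|G_n|\simeq M\int\rho_+^{(n)}\rho_-^{(n)}dx\;.
\end{equation}

We also need that, within each type, the fractions of nodes in the IN and OUT sets of $G_n$ in $D_n$, denoted ${\rm IN}_n$ and ${\rm OUT}_n$, tend to $\rho_+^{(n)}$ and $\rho_-^{(n)}$. Neighborhoods in $D_n$, explored along links of both orientations, converge in probability to a multitype Poisson tree~\cite{bjr}. Every node of $G_n$ has at least $m$ ancestors and $m$ descendants. The number of nodes with this local property is again given by Eq.~(\ref{Gn}) when $N\to\infty$ and then $m\to\infty$. Hence only a vanishing fraction of the nodes have the property without belonging to $G_n$. As the degrees have Poisson tails, these exceptions meet a vanishing fraction of the neighborhoods of any fixed radius. In the tree, choose an infinite path leaving the root, if there is one. Almost surely it contains a node with infinitely many ancestors, since each of its nodes has an independent chance of at least $\min\rho_-^{(n)}>0$. So all but a vanishing fraction of the nodes with many descendants reach $G_n$. The converse is immediate, and ${\rm OUT}_n$ is treated in the same way.

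Now condition on $D_n$, and consider the nodes $u\notin B_n$ with $x_u\ge R$. They link to ${\rm IN}_n$ independently. Since $x^bK(x,y)$ increases to $y^{-a}$ as $x\to\infty$, node $u$ does so with probability at least
\begin{equation}
x_u^{-b}\Big[t\int y^{-a}\rho_+^{(n)}dy-\delta_R-o(1)\Big]\;,
\end{equation}
where $\delta_R\to0$ as $R\to\infty$. The nodes left out have diverging weights $k_u$, so the sum of $x_u^{-b}$ over those considered is still $\simeq j_*$. We apply the law of large numbers, and let $R\to\infty$ and then $n\to\infty$. This gives the lower bound on $|{\rm IN}|$ in Eq.~(\ref{sizes}), for the strong component containing $G_n$. The bound on $|{\rm OUT}|$ is obtained by reversing the links.

For the upper bounds, $t$ is arbitrary and we put $\rho_\pm=0$ if $t\le t_c$. We first show that cycles are confined to the core. By Eq.~(\ref{sums}) we can fix $R_0$ with $q\sum_{v\notin B_{R_0}}x_v^{-b}y_v^{-a}\le\frac12$ for large $N$. A cycle through $u\notin B_{R_0}$ either avoids $B_{R_0}$, or contains a path through $u$ whose end points, and only these, are in $B_{R_0}$. Bound each link probability by $qx^{-b}y^{-a}$ and sum the geometric series over the intermediate nodes. The probability that $u$ lies on a cycle is then at most
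\begin{equation}
x_u^{-b}y_u^{-a}\Big[2q+4\Big(q\sum_{v\in B_{R_0}}x_v^{-b}\Big)\Big(q\sum_{v\in B_{R_0}}y_v^{-a}\Big)\Big]\le Cx_u^{-b}y_u^{-a}\;.
\end{equation}
For $R\ge R_0$, therefore,
\begin{equation}
\label{confined}
\text{mean number of nodes outside $B_R$ on cycles}\le CMR^{-c}+O(1)\;.
\end{equation}

To control the core we add a ghost field~\cite{ab}. For $0<\eta<1$ mark each node independently with probability $\eta_u=1-\exp(-\eta x_u^{-b}/2)$. Let $I_\eta$ be the set of nodes that are marked or have a path to a marked node. If numbers $\sigma_u\in[0,1]$ satisfy
\begin{equation}
\label{super}
1-\sigma_u\le(1-\eta_u)\prod_{v\neq u}(1-Q_{uv}\sigma_v)\qquad\text{for all }u\;,
\end{equation}
then ${\rm Prob}(u\in I_\eta)\le\sigma_u$. This follows by induction on the number of nodes, since Eq.~(\ref{super}) persists when a node is deleted. An unmarked $u$ is in $I_\eta$ exactly when, for some $v$, the link $u\to v$ is present and $v$ reaches a mark without using $u$. These events are increasing, so by Harris' inequality~\cite{harris} the probability that they all fail is at least the product in Eq.~(\ref{super}).

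Suitable numbers are provided by a solution of
\begin{equation}
\sigma_\eta=1-\exp\big[-\eta x^{-b}-(t+\eta)T\sigma_\eta\big]\;.
\end{equation}
Iterate this equation starting from $\min(1,Hx^{-b})$, where $H\ge F_+$ is so large that $1+C(t+1)H^{(1-a)/b}\le H$. The iterates decrease to a solution $\sigma_\eta\ge\rho_+$, which is nonincreasing in $x$. As $\eta\downarrow0$ it decreases to an admissible solution of Eq.~(\ref{self}), and hence to $\rho_+$. By Eq.~(\ref{sums}),
\begin{equation}
-\sum_{v\ne u}\ln\big[1-Q_{uv}\sigma_\eta(x_v)\big]\le\frac{tT\sigma_\eta(x_u)+O(q)\,x_u^{-b}}{1-q}\;.
\end{equation}
Thus $\sigma_u=\sigma_\eta(x_u)$ satisfies Eq.~(\ref{super}) for large $N$. Reversing the links, and using a second set of marks, defines a set $O_\eta$ with the analogous bound.

At most $R/\delta$ strong components have $\delta M$ or more nodes in $B_R$. With probability tending to one each contains marks of both kinds, so its IN set lies in $I_\eta$ and its OUT set in $O_\eta$. The mean of $|I_\eta\cap B_R|$ is at most $M\int_0^R\sigma_\eta dx$. For $t\le t_c$ this integral vanishes with $\eta$, and Eq.~(\ref{confined}) then shows that all strong components are $o(M)$.

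For $t>t_c$ we have ${\rm IN}_n\subset I_\eta$ with probability tending to one. The mean number of nodes of $B_R$ in $I_\eta$ but not in ${\rm IN}_n$ is therefore at most
\begin{equation}
M\int_0^R\big(\sigma_\eta-\rho_+^{(n)}\big)dx+o(M)\;.
\end{equation}
The integral vanishes as $\eta\to0$ and $n\to\infty$, and the same holds for $O_\eta$ and ${\rm OUT}_n$. But ${\rm IN}_n\cap{\rm OUT}_n=G_n$, so only a negligible part of $I_\eta\cap O_\eta\cap B_R$ lies outside $G_n$. Together with Eqs.~(\ref{Gn}) and~(\ref{confined}), and letting $R\to\infty$, this shows that the strong component containing $G_n$ has size $\simeq MS$ and that all others are $o(M)$. Finally, the mean of $|I_\eta|$ is at most
\begin{equation}
\sum_u\sigma_\eta(x_u)\le\Big[\eta+(t+\eta)\int y^{-a}\sigma_\eta\,dy\Big]\sum_ux_u^{-b}\;.
\end{equation}
The bracket tends to $F_+$ as $\eta\to0$. Markov's inequality, applied to the excess of $|I_\eta|$ over the lower bound found above, gives $|{\rm IN}|\simeq j_*F_+$. Likewise $|{\rm OUT}|\simeq k_*F_-$, and Eq.~(\ref{sizes}) is proved.

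We now calculate the critical exponents. As $\e\downarrow0$ the functions $\rho_\pm$ decrease to admissible solutions at $t_c$, that is, to zero. The results are expressed through
\begin{equation}
\Phi_\mu(\theta)=
\begin{cases}
\theta^\mu&\mu<1\;,\\
\theta\ln(1/\theta)&\mu=1\;,\\
\theta&\mu>1\;.
\end{cases}
\end{equation}
The OUT component is the simpler one. Eq.~(\ref{profile}) gives $w_-\asymp F_-\psi$, so Eqs.~(\ref{balance}) and~(\ref{tail}) yield
\begin{equation}
\label{out}
\e\asymp\Pi\big[\min(1,F_-\psi)\big]\asymp\Phi_{\kappa/p}(F_-)\;,\qquad\frac\kappa p=\frac{1-\omega}\omega\;.
\end{equation}

For the IN component, $F_+$ is not proportional to the amplitude of the critical mode. Define
\begin{equation}
h=\rho_+/\phi\;,\qquad W=w_+/\phi=(1+\e)Ph\;,\qquad\theta=\Pi[h]\;,\qquad\Theta=\sup h\;.
\end{equation}
By Eq.~(\ref{apriori}), $h\le\min(x^s,Cx^{s-b})$. Since $\rho_+$ is monotone and tends to zero, it follows that $\Theta\to0$. It also follows that $h(x)\ge\Theta/2$ requires $|\ln x|\le C\Lambda$, where $\Lambda=\ln(1/\Theta)$. For $\e\le1$ we have $W\le2\Theta$, and therefore, as $c<1$,
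\begin{equation}
\label{defect}
0\le W-h\le W\min(1,W\phi)\le C\Theta^{1+c}\phi^c\;.
\end{equation}

We first show that $\Theta\le C\theta$. Take $\ell=\lceil d\ln\Lambda\rceil$ with $d=4/\ln(1/r)$, so that $r^\ell\le\Lambda^{-4}$. For small $\e$ we also have $(1+\e)^\ell\le2\Lambda^{d\e}\le2\Lambda$. Iterating $h\le(1+\e)Ph$, and using Eq.~(\ref{mixing}) at a point where $h\ge\Theta/2$, gives
\begin{equation}
\Theta/2\le2\Lambda^{d\e}\big(\theta+C\Lambda^{-3}\Theta\big)\;,\qquad\text{so that}\qquad\Theta\le8\Lambda^{d\e}\theta\;.
\end{equation}
Eqs.~(\ref{balance}), (\ref{defect}) and~(\ref{moments}) give $\e\theta=\Pi[W-h]\le C\Theta^{1+c}$. Combining the two bounds, $\e\le C\Lambda\Theta^c$. Hence $\e\ln\Lambda\to0$ and $\Lambda^{d\e}\to1$, which proves the claim.

For a lower bound we iterate $W\ge PW-P(W-h)$, obtaining $W\ge P^\ell W-\sum_{i=1}^\ell P^i(W-h)$. On the range $\Theta^{1/s}\le x\le1$ we have $\phi\le1/\Theta$, so Eqs.~(\ref{mixing}), (\ref{moments}) and~(\ref{defect}) give
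\begin{equation}
W\ge\theta-C\Lambda^{-3}\Theta-C\ell\,\Theta^{1+c(1-r)}\ge\theta/2
\end{equation}
for small $\e$. We have thus shown that $\Theta\asymp\theta$ and
\begin{equation}
\label{shape}
w_+\le C\theta\phi\quad\text{for all }x\;,\qquad w_+\ge\theta\phi/2\quad\text{for }\Theta^{1/s}\le x\le1\;.
\end{equation}
By Eq.~(\ref{balance}), $\e$ lies between constant multiples of $\theta\int_{\Theta^{1/s}}^1\Pi\phi\,dx$ and $\Pi[\min(1,\theta\phi)]$. According to Eq.~(\ref{tail}) these are of the same order, and
\begin{equation}
\label{in}
\e\asymp\Phi_{\kappa/s}(\theta)\;,\qquad\frac\kappa s=\frac{1-\omega}r\;.
\end{equation}

It remains to relate $\theta$ to the sizes. By Eq.~(\ref{shape}) and monotonicity, $\rho_+$ is at most $\min(1,C\theta x^{-s})$, and is bounded away from zero for $x\le\Theta^{1/s}$. The integral for $F_+$ converges with this upper bound, since $\omega<1$ means $a+s>1$. Moreover $\rho_+\rho_-\le C\theta F_-\Pi$, with a matching lower bound on $[\frac12,1]$. Therefore
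\begin{equation}
\label{relation}
F_+\asymp\theta^{(1-a)/s}=\theta^\omega\;,\qquad S\asymp\theta F_-\;.
\end{equation}
Inverting Eqs.~(\ref{out}) and~(\ref{in}) now gives the exponents~(\ref{betas}). On the line $\omega=1-r$ one has $\theta\asymp\e/\ln(1/\e)$, and on $\omega=\frac12$ one has $F_-\asymp\e/\ln(1/\e)$; Eq.~(\ref{relation}) holds there too.

The exponent $\beta_{in}$ can be smaller than one, which does not occur anywhere in the phase diagram of~\cite{schwartz}. The reason is that the largest hubs, with $x\lesssim\theta^{1/s}$, already belong to the IN component with a probability of order one, and each brings with it a very large number of nodes that point to it. These hubs are themselves rarely reached from the GSCC. Accordingly $\beta_{GSCC}$ exceeds even the sum $\beta_{in}+\beta_{out}$, and hence also the maximum of the two, the rule proposed in~\cite{schwartz} for infinite networks.

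The resilient exponents of~\cite{schwartz} reappear far above the transition. For large $t$ let $\rho_+(x_0)=\frac12$; then $x_0\ge2$, since $\rho_+(2)\to1$. From $\ln2=w_+(x_0)\ge(t/C)x_0^{-b}\int_1^{x_0}y^{-a}dy$ we get $x_0\ge t^{1/c}/C$, and similarly for $\rho_-$. This matches the upper bounds~(\ref{apriori}), so that
\begin{equation}
F_+\asymp t^{b/c}\;,\qquad F_-\asymp t^{a/c}\;,\qquad S\asymp t^{1/c}\qquad(t\to\infty)\;.
\end{equation}
The IN component is then of order $Nq^{b/c}$. Here $b/c=1/(3-\lambda^\star)$, with $\lambda^\star=\lout+(\lin-\lout)/(\lin-1)$ as defined in~\cite{schwartz}.

Below the threshold the finite strong components can be found exactly. By monotonicity, the mean number of directed cycles of length $\ell\ge2$ among correlated nodes is bounded by, and converges to,
\begin{equation}
\nu_\ell=\frac{t^\ell}\ell\int\prod_{i=1}^\ell K(x_i,x_{i+1})\,dx_i\;,\qquad x_{\ell+1}=x_1\;.
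\end{equation}
The change to the variables $\zeta_i=b\ln x_i+a\ln x_{i+1}$ has a circulant matrix, whose determinant has modulus $a^\ell-(-b)^\ell$. Also $\prod_ix_i=\exp(\gamma\sum_i\zeta_i)$. The integral therefore factorizes, each factor being $\int_{-\infty}^\infty f(e^{-\zeta})e^{\gamma\zeta}d\zeta=J$, and
\begin{equation}
\label{cycles}
\nu_\ell=\frac{(t/t_c)^\ell}{\ell\,[1-(-r)^\ell]}\;.
\end{equation}
For $t<t_c$ the sum $\sum_\ell\ell\nu_\ell$ is finite.

Cycles through uncorrelated nodes do not contribute. Restricted to the correlated nodes, $Q\phi\le(t/t_c)\phi$ by Eqs.~(\ref{eigen}) and~(\ref{sums}), and $x^{-b}\le M^{b-s}\phi(x)$. The mean number of paths from one uncorrelated node $u$ to another, $u'$, with only correlated nodes in between, is thus at most
\begin{equation}
qx_u^{-b}y_{u'}^{-a}\Big[1+\frac{M^{b-s}}{1-t/t_c}\,q\sum_{v\ge1}(v/M)^{-a-s}\Big]\le CM^{c-1}x_u^{-b}y_{u'}^{-a}\;.
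\end{equation}
The same bound holds for $u'=u$. By Eq.~(\ref{sums}), the mean number of cycles with exactly $m\ge1$ uncorrelated nodes is at most $(CM^{c-1})^m$. The sum over $m$ tends to zero. So does the mean number of nodes on such cycles, since assigning each node a weight slightly above one only changes $t$ to another value below $t_c$.

The numbers of cycles converge to independent Poisson variables with means $\nu_\ell$. Indeed, for cycles of bounded length in $B_R$ all link probabilities are $O(1/M)$. Collections of intersecting cycles have more links than nodes, and so contribute $O(1/M)$ to the factorial moments. The mean number of remaining cycles is uniformly small when the length bound and $R$ are large. Expanding Eq.~(\ref{cycles}) in powers of $(-r)^\ell$, we obtain for $t<t_c$
\begin{equation}
\label{acyclic}
{\rm Prob}(\text{no directed cycle})\to\exp\Big(-\sum_{\ell\ge2}\nu_\ell\Big)
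=e^{t/[(1+r)t_c]}\prod_{i=0}^\infty\Big[1-(-r)^i\frac t{t_c}\Big]\;.
\end{equation}
This vanishes linearly at $t_c$.

If nodes rather than links are removed, the mean numbers of cycles are unchanged, because a cycle has equally many of each. Hence only a bounded mean number of nodes lie on cycles for $t<t_c$. For $t\to\infty$, the roughly $t$ surviving nodes of $B_1$ are linked with probabilities at least $f(1)$, and form a strong component with probability tending to one. The scale $q\propto1/M$ thus applies to node removal as well. Eqs.~(\ref{sizes}) and~(\ref{betas}), however, are established for link removal only.

In summary, the resilient regime of directed scale-free networks without multiple links contains a sharp percolation transition, located at the threshold~(\ref{threshold}) for any correlated fraction $A>0$. The GSCC, IN and OUT components are of orders $N^{1-\gamma}$, $N^{a\gamma}$ and $N^{b\gamma}$. Their critical exponents depend on $\lin$ and $\lout$, but not on $A$ or $f$. For $\lin=2.1$ and $\lout=2.7$, for instance, $q_c\propto N^{-0.33}$ rather than $N^{-0.50}$, and $\beta_{in}\approx0.23$, $\beta_{out}=1$, $\beta_{GSCC}=2$. As $\lin\to\lout$ the scales of $q_c$, IN and OUT reduce to those of the undirected tiny giant~\cite{bdh}. At equality, however, the chain~(\ref{AR}) has no stationary state, and our exponents do not apply. We have not treated the finite-size window around $t_c$, nor ensembles in which the degrees are prescribed exactly. The four regimes are listed in Table~\ref{table}.

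\begin{table}[h]
\begin{tabular}{|c|c|c|c|}
\hline
\emph{regime}&$\beta_{in}$&$\beta_{out}$&$\beta_{GSCC}$\\ \hline
$\omega<\min(\frac12,1-r)$&$\omega$&$1$&$2$\\
$\frac12<\omega<1-r$&$\omega$&$\omega/(1-\omega)$&$1/(1-\omega)$\\
$1-r<\omega<\frac12$&$r\omega/(1-\omega)$&$1$&$1+r/(1-\omega)$\\
$\omega>\max(\frac12,1-r)$&$r\omega/(1-\omega)$&$\omega/(1-\omega)$&$(r+\omega)/(1-\omega)$\\ \hline
\end{tabular}
\caption{Order parameter exponents at the transition inside the resilient regime, for $\lin<\lout$. For $\lin>\lout$, exchange the labels {\it in} and {\it out} throughout.}
\label{table}
\end{table}

\end{document}
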